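\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[Willmore-type inequalities in convex sets]{Willmore-type inequalities in unbounded convex sets:\\ all contact angles and exponents below two}
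\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jia, Wang, Xia and Zhang proved that $\int_\Sigma|H|^n\rd A\ge\AVR(K)|\Sp^n|$ for compact hypersurfaces in an unbounded convex set $K\subset\R^{n+1}$ that meet $\partial K$ at an angle of at least $\pi/2$. We improve this in two directions. First, we find the optimal constant for every contact angle, in terms of the asymptotic cone of $K$ and in terms of $\AVR(K)$ alone. The extremal cones are circular for obtuse angles and are wedges for acute ones. Second, for immersed free boundary submanifolds of any codimension we prove the sharp inequality
\[
\int_\Sigma|H|^p\,\rd A\ge\big(\AVR(K)|\Sp^n|\big)^{p/n}|\Sigma|^{1-p/n}\qquad\text{for all }p\ge\sqrt\pi .
\]
In codimension one or two it holds down to an exponent $1+\frac{\log n}{2n}+O(\frac1n)$. The case $p=1$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

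Throughout, $n\ge2$ and $H$ is the normalized mean curvature. By the inequality of Willmore and Chen \cite{Wil,Chen}, a closed hypersurface of $\R^{n+1}$ satisfies $\int|H|^n\rd A\ge|\Sp^n|$. Agostiniani--Fogagnolo--Mazzieri \cite{AFM20} extended it to manifolds of nonnegative Ricci curvature, where the constant is multiplied by the asymptotic volume ratio. See \cite{JK} for higher codimension and \cite{GV} for metric measure spaces. For an unbounded closed convex set $K\subset\R^{n+1}$, put $\AVR(K)=\lim_{R\to\infty}|K\cap B_R|/|B_R|$. Our starting point is the following result.

\begin{thmx}[Jia--Wang--Xia--Zhang {\cite[Theorem 1.1]{JWXZ}}]\label{thmA}
Let $\Sigma\subset K$ be a compact embedded $C^2$-hypersurface whose boundary lies in the $C^1$ part of $\partial K$ and which is transversal to $\partial K$. Let $\nu$ and $\bar N$ be the outer unit normals of the enclosed domain $\Omega$ and of $K$. If $\ip{\nu}{\bar N}\ge0$ on $\partial\Sigma$, then
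\[
\int_\Sigma|H|^n\,\rd A\ge\AVR(K)\,|\Sp^n| .
\]
\end{thmx}

The contact angle $\vartheta$, measured inside $\Omega$, is given by $\ip{\nu}{\bar N}=-\cos\vartheta$. Thus Theorem \ref{thmA} concerns the condition $\vartheta\ge\pi/2$. Other angles are treated in \cite{JWXZ} only when $K$ is a half-space. We treat all angles in all $K$, and we also lower the exponent $n$.

We need some terminology. Let $K_\infty=\{v:K+v\subset K\}$ be the asymptotic cone of $K$, and let $\N$ be the set of unit vectors $\bar N$ with $\ip v{\bar N}\le0$ for all $v\in K_\infty$. For $\theta\in(0,\pi)$ define
\begin{equation}\label{Dtheta}
D_\theta=\{v:\ |v|=1,\ \ip v{\bar N}\le-\cos\theta\ \text{ for all }\bar N\in\N\}.
\end{equation}
Then $D_{\pi/2}$ is the trace of $K_\infty$ on the unit sphere, and the other $D_\theta$ are its inner and outer parallel sets. We work with \emph{admissible} hypersurfaces (Definition \ref{defadm}). They include those of Theorem \ref{thmA}, but their boundary may pass through singular points of $\partial K$. We write $\mathring\Sigma=\Sigma\cap\inter K$.

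\begin{theorem}\label{thm1}
Let $K\subsetneq\R^{n+1}$ be an unbounded closed convex set and $\theta\in(0,\pi)$. Every admissible hypersurface $\Sigma\subset K$ with contact angle at least $\theta$ satisfies
\begin{equation}\label{main1}
\int_\Sigma|H|^n\,\rd A\ge|D_\theta| .
\end{equation}
If $|D_\theta|>0$ and $\mathring\Sigma$ is connected, equality holds if and only if $\Sigma$ is homothetic to $D_\theta$ up to a null set. Whenever $|D_\theta|>0$, equality is attained in a convex set with the same asymptotic cone as $K$.
\end{theorem}

The next theorem gives the best constant that depends only on $\sigma=\AVR(K)\in[0,\frac12]$. Let $\alpha\in[0,\frac\pi2]$ be the radius of a geodesic ball of $\Sp^n$ with measure $\sigma|\Sp^n|$, and set
\[
\Lambda_n(\sigma,\theta)=
\begin{cases}
\displaystyle|\Sp^{n-1}|\int_0^{\alpha+\theta-\pi/2}\sin^{n-1}\psi\,\rd\psi,&\frac\pi2\le\theta<\pi,\\[3mm]
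\displaystyle2|\B^{n-1}|\int_{\pi/2-\pi\sigma}^{\theta}\Big(1-\frac{\cos^2\theta}{\cos^2\psi}\Big)^{\frac{n-1}2}\rd\psi,&\frac\pi2-\pi\sigma<\theta\le\frac\pi2,\\[3mm]
0,&0<\theta\le\frac\pi2-\pi\sigma .
\end{cases}
\]
Note that $\Lambda_n(\sigma,\frac\pi2)=\sigma|\Sp^n|$.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem \ref{thm1},
\begin{equation}\label{main2}
\int_\Sigma|H|^n\,\rd A\ge\Lambda_n(\AVR(K),\theta).
\end{equation}
For every $(\sigma,\theta)$ the constant $\Lambda_n(\sigma,\theta)$ is optimal. When it is positive, equality forces $K_\infty$ to be a circular cone if $\theta>\pi/2$, and a wedge if $\theta<\pi/2$.
\end{theorem}

Rays and half-spaces count as circular cones, and half-spaces count as wedges. For acute angles the extremal hypersurface is a spherical drop in the corner of a wedge. It meets the edge, which is why we allow singular boundary points. The constant is positive exactly when $\theta+\pi\AVR(K)>\pi/2$. For a wedge this is the condition of Concus and Finn \cite{CF}.

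We turn to the exponent, now in arbitrary codimension $m$. For $m\ge2$ let
\begin{equation}\label{pnm}
\tau_k=\frac{|\Sp^{k+m-1}|}{|\Sp^k|\,|\Sp^{m-1}|},\qquad p_{n,m}=\frac{\tau_n^{\,1-1/n}}{\tau_{n-1}},
\end{equation}
and let $p_{n,1}=p_{n,2}$. By Lemma \ref{lemp},
\[
1<p_{n,m}<\sqrt\pi\ \text{ for all }n,m,\qquad p_{2,1}=\frac\pi2,\qquad p_{n,1}=1+\frac{\log n}{2n}+O\Big(\frac1n\Big).
\]

\begin{theorem}\label{thm3}
Let $K\subset\R^{n+m}$ be an unbounded closed convex set and $\theta\in(0,\pi/2]$. Let $\Sigma$ be a smooth compact immersed $n$-dimensional submanifold with $\partial\Sigma\subset\partial K$ and outer conormal $\mu$. Suppose that at each point of $\partial\Sigma$ some outer unit normal $\bar N$ of $K$ satisfies $\ip\mu{\bar N}\ge\sin\theta$. Then for every $p\ge p_{n,m}$,
\begin{equation}\label{main3}
\int_\Sigma|H|^p\,\rd A\ge\Big(\frac{|D_\theta|}{|\Sp^{n+m-1}|}\,|\Sp^n|\Big)^{p/n}|\Sigma|^{1-p/n}.
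\end{equation}
In particular, if $\Sigma$ has free boundary, that is $\mu=\bar N$, then
\begin{equation}\label{main4}
\int_\Sigma|H|^p\,\rd A\ge\big(\AVR(K)\,|\Sp^n|\big)^{p/n}|\Sigma|^{1-p/n}.
\end{equation}
If $|D_\theta|>0$ and equality holds in \eqref{main3}, then $\Sigma$ lies in a round $n$-sphere. Inequality \eqref{main4} is sharp for all $n,m$ and every value of $\AVR(K)$ in $(0,\frac12]$. Inequality \eqref{main3} is sharp for $m=1$ and every $\theta$.
\end{theorem}

By H\"older's inequality, \eqref{main4} becomes stronger as $p$ decreases, and $p=n$ is the inequality of Theorem \ref{thmA}. For hypersurfaces, the assumption of Theorem \ref{thm3} says that the contact angle lies in $[\theta,\pi-\theta]$. A lower bound on the angle alone is not enough for any $p<n$; see Remark \ref{remex}.

Inequalities of the type \eqref{main4} are known for outward minimizing hypersurfaces, or with the area of the minimizing hull in place of $|\Sigma|$. See \cite{AFM22,BPP}, and \cite{Cruz} for convex cones. For closed submanifolds of dimension $n\ge3$, the case $p=2$ follows from the sharp $L^2$-Michael--Simon inequality of Case and Mengesha \cite{CM}. Their proof uses conformal invariance, which a general $K$ does not have.

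One would like to reach $p=1$, and we do not. For $K=\R^{n+1}$ this is the Minkowski inequality for arbitrary closed hypersurfaces. It was recently proved for embedded surfaces in $\R^3$ \cite{LL,LW,Tot}, and to our knowledge it is open for $n\ge3$. The number $p_{n,m}$ is the limit of our argument, and we do not claim that it is optimal.

Theorem \ref{thm1} is a special case of an anisotropic statement. The notation is recalled in Section \ref{sec2}.

\begin{theorem}\label{thm4}
Let $K\subsetneq\R^{n+1}$ be an unbounded closed convex set, $F$ a Minkowski norm, and $\omega_0\le\min_{\N}F$. Put
\[
D^F=\{y\in\partial\W:\ \ip y{\bar N}<\omega_0\ \text{ for all }\bar N\in\N\}.
\]
Let $\Sigma\subset K$ be admissible with $\ip{\nu_F}{\bar N}\ge\omega_0$ on $\partial\Sigma$. Then for every positive continuous function $\phi$ on $\Sp^n$,
\begin{equation}\label{main5}
\int_\Sigma\phi(\nu)\,|H^F|^n\,\rd A\ge\int_{D^F}\phi(\nu)\,\rd A .
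\end{equation}
If $D^F\ne\emptyset$ and $\mathring\Sigma$ is connected, equality holds if and only if $\Sigma=x_0+RD^F$ up to a null set, for some $x_0\in\R^{n+1}$ and $R>0$.
\end{theorem}

For $\omega_0=0$ and $\phi=F$, the right side is $(n+1)|\W\cap K_\infty|$, and we recover the inequality of \cite[Theorem 1.2]{JWXZ}. The half-space inequalities of that paper correspond to $\N=\{-E_{n+1}\}$ and suitable $\phi$.

The proof of Theorem \ref{thm4} is a Gauss map argument. Such arguments were used in the half-space in \cite[Section 4]{JWXZ}, and outside convex sets by Choe--Ghomi--Ritor\'e \cite{CGR} and Fusco--Morini \cite{FM}. The acute case of Theorem \ref{thm2} also uses the reverse isoperimetric inequality of Drach and Tatarko \cite{DT}. Theorem \ref{thm3} follows Brendle's form \cite{Bre} of Cabr\'e's ABP method \cite{Cab}; for this method in the presence of convex boundaries see \cite{CRS,LWW}. The main step there is a sharp one-dimensional inequality, Lemma \ref{key}, which determines the Neumann problem to be solved.

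\subsection*{Outline of the paper}
Section \ref{sec2} fixes the setting and estimates $|D_\theta|$. Theorems \ref{thm4}, \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, and Theorem \ref{thm3} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection*{Notations}
We write $|\cdot|$ for the Hausdorff measure of the appropriate dimension, $\dist$ for distance on the unit sphere, and $t_+=\max(t,0)$. The cone of outer normals of $K$ at $x$ is $N_xK$. Curvatures of a hypersurface are signed so that they are positive on the boundary of a ball.

\subsection{Minkowski norms}
A Minkowski norm is a positively one-homogeneous function $F$, smooth and positive away from $0$, such that $A_F=\nabla^2F+F\,\mathrm{Id}>0$ on $\Sp^n$. The map $\Phi=DF$ sends $\Sp^n$ diffeomorphically onto the boundary of the Wulff ball $\W$, and $z$ is the outer normal at $\Phi(z)$. By convexity,
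\begin{equation}\label{CS}
\ip{\Phi(z)}{w}\le F(w),\qquad\ip{\Phi(z)}z=F(z).
\end{equation}
On a hypersurface we set $\nu_F=\Phi(\nu)$. The map $\rd\nu_F=A_F\circ\rd\nu$ is diagonalizable. The mean of its eigenvalues is $H^F$ and their product is $H_n^F$.

\subsection{Admissible hypersurfaces}

\begin{definition}\label{defadm}
Let $\Omega\subset\inter K$ be nonempty, bounded and open. Let $\Sigma$ be the closure of $\mathring\Sigma=\partial\Omega\cap\inter K$, and let $\partial\Sigma=\Sigma\cap\partial K$. We call $\Sigma$ \emph{admissible} if:
\begin{enumerate}
\item near each point of $\Sigma$ we have $\Omega=\{\psi<0\}\cap\inter K$ for a $C^2$ function $\psi$ with $D\psi\neq0$;
\item the normal $\nu=D\psi/|D\psi|$ satisfies $\pm\nu(x)\notin N_xK$ for all $x\in\partial\Sigma$.
\end{enumerate}
We say that $\ip{\nu_F}{\bar N}\ge\omega_0$ on $\partial\Sigma$ if, for each $x\in\partial\Sigma$, the convex cone $N_xK$ is generated by unit vectors $\bar N$ with $\ip{\nu_F(x)}{\bar N}\ge\omega_0$. When $F=|\cdot|$ and $\omega_0=-\cos\theta$, we say that the \emph{contact angle is at least $\theta$}. Integrals over $\Sigma$ are taken over $\mathring\Sigma$.
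\end{definition}

At regular points of $\partial K$ this is the usual condition. On an edge of a polyhedron it is the usual condition for each adjacent face.

\subsection{Properties of unbounded convex sets}
Let $K\subsetneq\R^{n+1}$ be unbounded, closed and convex. After a translation $0\in K$, and then $K/R$ decreases to $K_\infty$ as $R\to\infty$. Hence
\begin{equation}\label{avr}
\AVR(K)=|D_{\pi/2}|/|\Sp^n| .
\end{equation}
Every outer unit normal of $K$ belongs to $\N$, because $K+K_\infty\subset K$.

We have $D_\theta=\{g\le\theta\}$ for $g=\pi-\dist(\cdot,\N)$, and $|\nabla g|=1$ a.e.\ outside $\N$. So the level sets $\{g=\theta\}$, $\theta<\pi$, are null. By the coarea formula, $\theta\mapsto|D_\theta|$ is absolutely continuous and its derivative is a.e.\ the perimeter of $D_\theta$. For $\theta\le\pi/2$, the set $D_\theta$ is the intersection of the geodesic balls of radius $\theta$ centered at the points of $-\N$.

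A \emph{lens} is an intersection of two geodesic balls of the same radius. We use the following solution of Borisenko's conjecture.

\begin{thmx}[Drach--Tatarko {\cite[Main Theorem]{DT}}]\label{thmDT}
Let $0<r<\pi/2$, and let $G\subset\Sp^n$ be an intersection of closed balls of radius $r$ with nonempty interior. If $L$ is a lens formed by balls of radius $r$ and $|\partial L|=|\partial G|$, then $|G|\ge|L|$. Equality holds only if $G$ is a lens.
\end{thmx}

\begin{proposition}\label{propD}
Let $\sigma=\AVR(K)$. Then $|D_\theta|\ge\Lambda_n(\sigma,\theta)$. If $\theta>\pi/2$, equality holds exactly when $K_\infty$ is a circular cone. If $\frac\pi2-\pi\sigma<\theta<\frac\pi2$, it holds exactly when $K_\infty$ is a wedge.
\end{proposition}

\begin{proof}
The case $\theta=\pi/2$ is \eqref{avr}. Let $\theta>\pi/2$. The set $D_{\pi/2}$ is nonempty, and by the triangle inequality $D_\theta$ contains its $(\theta-\frac\pi2)$-neighborhood. If $D_{\pi/2}$ is a ball of radius $\alpha$, then $D_\theta$ is a ball of radius $\alpha+\theta-\frac\pi2$. The assertion now follows from the isoperimetric inequality for neighborhoods on $\Sp^n$ and its equality case \cite{Sch}.

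Let $\theta<\pi/2$. We may assume $\sigma>0$. Denote by $V(R,r)$ the measure of the lens formed by balls of radius $r\le\pi/2$ whose centers are at distance $2R$. It is zero for $R\ge r$. The projection of the measure of $\Sp^n$ to a $2$-plane has density $|\Sp^{n-2}|(1-|y|^2)^{(n-3)/2}$. Polar coordinates in a plane containing the two centers give
\[
V(R,r)=2|\B^{n-1}|\int_R^r\Big(1-\frac{\cos^2r}{\cos^2\psi}\Big)^{\frac{n-1}2}\rd\psi,\qquad0\le R<r .
\]
For $0\le R<r<\pi/2$ the function $V$ is $C^1$ and $\partial_RV<0$. Moreover $\partial_rV$ is the boundary area of the lens, and it decreases strictly to $0$ as $R\uparrow r$.

Set $R_0=\frac\pi2-\pi\sigma$, so that $\Lambda_n(\sigma,\theta)=V(R_0,\theta)$. If $K_\infty$ is a wedge, its dihedral angle is $2\pi\sigma$ and $D_\theta$ is the lens with parameters $(R_0,\theta)$. So equality holds for wedges.

In general, let $r_0=\inf\{r:|D_r|>0\}<\pi/2$. For $r\in(r_0,\pi/2]$ define $R(r)\in[0,r)$ by $V(R(r),r)=|D_r|$. This function is continuous, it is locally absolutely continuous on $(r_0,\pi/2)$, and $R(\pi/2)=R_0$.

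For $r\in(r_0,\pi/2)$ the convex set $D_r$ lies in a ball of radius $r$. Hence $|\partial D_r|=\partial_rV(R_1,r)$ for some $R_1\in[0,r)$. Theorem \ref{thmDT} gives $R(r)\le R_1$, and therefore $|\partial D_r|\le\partial_rV(R(r),r)$. For a.e.\ $r$ we obtain
\[
\partial_RV\cdot R'(r)=|\partial D_r|-\partial_rV\le0 .
\]
Thus $R$ is nondecreasing, and $|D_r|\ge V(R_0,r)$ for $r>r_0$. Letting $r\downarrow r_0$ gives $V(R_0,r_0)=0$, so the inequality holds for $r\le r_0$ as well.

If $|D_\theta|=V(R_0,\theta)>0$, then $R$ is constant on $[\theta,\pi/2]$. By Theorem \ref{thmDT}, $D_r$ is a lens for a.e.\ $r$ in this interval. Letting $r\uparrow\pi/2$, we find that $D_{\pi/2}$ is an intersection of two hemispheres.
\end{proof}

\section{Willmore inequality for an arbitrary contact angle}\label{sec3}

\begin{proposition}\label{propG}
Under the assumptions of Theorem \ref{thm4}, for every $y\in D^F$ there is $x\in\mathring\Sigma$ with $\nu_F(x)=y$ and $\rd\nu(x)\ge0$.
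\end{proposition}

\begin{proof}
Write $y=\Phi(v)$ with $v\in\Sp^n$, and let $x$ maximize $\ip v\cdot$ on $\overline\Omega$.

Suppose $x\notin\Sigma$. Then $\overline\Omega$ coincides with $K$ near $x$, so $v\in N_xK$ and hence $v\in\N$. This gives $F(v)=\ip yv<\omega_0$, contrary to the assumption on $\omega_0$.

Suppose $x\in\partial\Sigma$, and write $\nu=\nu(x)$. Since $-\nu\notin N_xK$, there are points $x'\in\inter K$ with $\ip{x'-x}\nu<0$. For each of them the segment from $x$ to $x'$ initially lies in $\Omega$, so $\ip v{x'-x}\le0$. By density, $\ip vw\le0$ for all $w$ in the tangent cone of $K$ at $x$ with $\ip w\nu\le0$. The polar of this set of vectors is $N_xK+[0,\infty)\nu$; the sum is closed because $-\nu\notin N_xK$. Consequently
\[
v=a\nu+\sum_{i=1}^kb_i\bar N_i,\qquad a,b_i\ge0,\quad k\ge1,
\]
with $\bar N_i\in\N$ and $\ip{\Phi(\nu)}{\bar N_i}\ge\omega_0$. Put $z=\Phi(v)-\Phi(\nu)$. By \eqref{CS} and the definition of $D^F$,
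\[
\ip zv\ge0,\qquad\ip z\nu\le0,\qquad\ip z{\bar N_i}<0 .
\]
Hence all $b_i$ vanish. Then $v=\nu$ and $z=0$, which contradicts $\ip z{\bar N_1}<0$.

Therefore $x\in\mathring\Sigma$, and maximality gives $\nu(x)=v$ and $\rd\nu(x)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $E=\{x\in\mathring\Sigma:\nu_F(x)\in D^F,\ \rd\nu(x)\ge0\}$. On $E$ the eigenvalues of $\rd\nu_F$ are nonnegative, and the Jacobian of $\nu_F$ is $H_n^F$. Proposition \ref{propG}, the area formula and the AM--GM inequality yield
\[
\int_{D^F}\phi(\nu)\,\rd A\le\int_E\phi(\nu)H_n^F\,\rd A\le\int_E\phi(\nu)(H^F)^n\rd A\le\int_\Sigma\phi(\nu)|H^F|^n\rd A .
\]

Assume that equality holds, $D^F\ne\emptyset$, and $\mathring\Sigma$ is connected. Then the open set $O=\{H^F\ne0\}\subset\mathring\Sigma$ is nonempty. Almost every point of $O$ lies in $E$ and satisfies $\rd\nu_F=H^F\,\mathrm{Id}$. By continuity, this identity and $H^F>0$ hold throughout $O$.

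Write $O$ locally as a graph over $\R^n$. The first $n$ components $Y_j$ of $\nu_F$ satisfy $\partial_iY_j=H^F\delta_{ij}$. Choosing $j\ne i$, we get $\partial_iH^F=\partial_j\partial_iY_j=0$ in the sense of distributions. So $H^F$ is locally constant on $O$, and each component of $O$ is closed in $\mathring\Sigma$. It follows that $O=\mathring\Sigma$ and $\nu_F=(x-x_0)/R$ for some $x_0$ and $R>0$. Since $E$ has full measure and $\nu_F(E)=D^F$, we conclude that $\Sigma=x_0+RD^F$ up to a null set.

Conversely, such a $\Sigma$ is part of a Wulff shape. By Proposition \ref{propG} and connectedness, $\nu$ is the outer normal of that shape. Hence $H^F=1/R$ and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $F=|\cdot|$, $\phi=1$ and $\omega_0=-\cos\theta$ in Theorem \ref{thm4}. Then $D^F=\{g<\theta\}$ differs from $D_\theta$ by a null set. This gives \eqref{main1} and its equality case.

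For the last assertion, assume $|D_\theta|>0$ and set
\begin{equation}\label{model}
f(x)=\max_{\bar N\in\N}\ip x{\bar N},\qquad K'=\{f\le-\cos\theta\},\qquad\Omega=B_1(0)\cap\inter K'.
\end{equation}
The function $f$ is sublinear, so $K'$ is convex and its asymptotic cone is $\{f\le0\}=K_\infty$. Since $|D_\theta|>0$, we have $f<-\cos\theta$ somewhere. Hence $\inter K'=\{f<-\cos\theta\}$, $\mathring\Sigma=\{g<\theta\}$ and $\nu(x)=x$.

At $x\in\partial\Sigma$, the cone $N_xK'$ is generated by those $\bar N\in\N$ for which $\ip x{\bar N}=-\cos\theta$; see \cite[Corollary 23.7.1]{Roc}. This is the angle condition. Next, $x\notin N_xK'$, since otherwise $f(x)=1$. Also $-x\notin N_xK'$, since otherwise $K'\cap\Sp^n=\{x\}$. So $\Sigma$ is admissible, and $\int_\Sigma|H|^n\rd A=|D_\theta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The inequality and the statement on equality follow from Theorem \ref{thm1} and Proposition \ref{propD}. If $\Lambda_n(\sigma,\theta)>0$, the constant is attained by \eqref{model}, starting from a circular cone when $\theta\ge\pi/2$ and from a wedge when $\theta<\pi/2$. If $\Lambda_n(\sigma,\theta)=0$, take these examples for angles $\theta'\downarrow\frac\pi2-\pi\sigma$. They have contact angle at least $\theta$, and their energies $\Lambda_n(\sigma,\theta')$ tend to $0$.
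\end{proof}

\section{Inequalities with smaller exponents}\label{sec4}

\subsection{A one-dimensional inequality}
Let $m\ge2$. Let $T$ be the first coordinate of a uniformly distributed point of $\Sp^{m-1}$, and write $\mathbb E$ for expectation. The density of $T$ is proportional to $(1-t^2)^{(m-3)/2}$ on $(-1,1)$. Computing $\int_{\R^m}(y_1)_+^k\,e^{-|y|^2/2}\rd y$ in Cartesian and in polar coordinates shows that $\mathbb E\,T_+^k=\tau_k$, with $\tau_k$ as in \eqref{pnm}.

\begin{lemma}\label{lemp}
We have $1<p_{n,m}<\sqrt\pi$ and $p_{2,2}=\pi/2$. For fixed $m\ge2$,
\[
p_{n,m}=1+\frac{(m-1)\log n}{2n}+O\Big(\frac1n\Big).
\]
\end{lemma}

\begin{proof}
The lower bound is H\"older's inequality. The value of $p_{2,2}$ and the asymptotics follow from \eqref{pnm} and Stirling's formula.

Let $\gamma_k$ be the $k$-th moment of the positive part of a standard Gaussian variable, and let $P_n=\gamma_n^{1-1/n}/\gamma_{n-1}$. We have $\gamma_k=\tau_k\,\mathbb E\chi^k$, where $\chi$ is the length of a standard Gaussian vector in $\R^m$. H\"older's inequality for $\chi$ gives $p_{n,m}<P_n$. Now $P_2=\sqrt\pi$, and $\gamma_{n+1}=n\gamma_{n-1}$ implies
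\[
\frac{P_{n+1}^{n+1}}{P_n^n}=\Big(\frac n{r_n^2}\Big)^n,\qquad r_n=\frac{\gamma_n}{\gamma_{n-1}}=\sqrt2\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)} .
\]
For $n=2$ this ratio is $(4/\pi)^2<\sqrt\pi$. For $n\ge3$, Watson's inequality $r_n^2>n-\frac12$ \cite{Wat} bounds it by $(1-\frac1{2n})^{-n}\le(6/5)^3<\sqrt\pi$. By induction $P_n\le\sqrt\pi$.
\end{proof}

\begin{lemma}\label{key}
Let $p=p_{n,m}$ and $\kappa=\tau_n^{1/n}$. Then for all $h\ge0$,
\[
\mathbb E\big(\kappa(1-h^p)+hT\big)_+^n\le\tau_n ,
\]
with equality only for $h=0$ and $h=1$.
\end{lemma}

\begin{proof}
For $b>-1$ and $k\ge1$ put $M_k(b)=\mathbb E(b+T)_+^k$, and let $M_0(b)$ be the probability that $b+T>0$. These functions are positive and continuous, they are smooth for $b\ne1$, and $M_k'=kM_{k-1}$. Define
\[
\rho=\frac{M_n}{M_{n-1}},\qquad q=\rho-b,\qquad\delta=-q'=(n-1)\Big(\frac{M_nM_{n-2}}{M_{n-1}^2}-1\Big),\qquad e=\frac{\delta\rho}q .
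\]
Here $q=\mathbb E[T(b+T)_+^{n-1}]/M_{n-1}>0$ by the symmetry of $T$, and $\delta>0$ by the Cauchy--Schwarz inequality.

As $b\downarrow-1$ we have $M_k\sim c_k(1+b)^{k+(m-1)/2}$ with $c_k>0$. So $\delta$ stays bounded, $\rho\to0$ and $q\to1$. For $b\ge1$ the function $q$ is rational, with $q=\frac{n-1}{mb}+O(b^{-3})$. Hence
\begin{equation}\label{lim}
\lim_{b\downarrow-1}e(b)=0,\qquad\lim_{b\to\infty}e(b)=1 .
\end{equation}
Let $\eps=p-1$, which lies in $(0,1)$ by Lemma \ref{lemp}. We will show that $e$ crosses the level $\eps$ only once.

\medskip
\noindent\textbf{Step 1. A differential equation for $e$.}
Integration by parts gives $\mathbb E[(1-T^2)\varphi'(T)]=(m-1)\mathbb E[T\varphi(T)]$. With $\varphi(t)=(b+t)_+^{n-1}$ this reads
\[
(n-1)\big[(1-b^2)M_{n-2}+2bM_{n-1}-M_n\big]=(m-1)qM_{n-1}.
\]
Multiplying by $\rho/M_{n-1}$, we obtain
\begin{equation}\label{o1}
(1-b^2)\,\delta=(m-1)q\rho-(n-1)(1-q^2).
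\end{equation}
Set $c=m+2n-3\ge3$ and
\[
P(\delta,e)=c\,\delta-(n-1)e,\qquad L(\delta,e)=m-1-(c+2)\delta-(m-3)e .
\]
Since $b=\rho-q$ and $\delta\rho=eq$, equation \eqref{o1} is equivalent to
\begin{equation}\label{o2}
(1-b^2)(\delta+n-1)=\frac{\rho q}\delta\,P .
\end{equation}
Differentiating \eqref{o1}, and using $\rho'=1-\delta$ and $b\delta=(e-\delta)q$, we get $(1-b^2)\delta'=qL$. Also $e'/e=\delta'/\delta+(1-\delta+e)/\rho$. Together with \eqref{o2}, this gives for $b\ne1$
\begin{equation}\label{o3}
(1-b^2)(\delta+n-1)\,e'=\rho\,\Psi(\delta,e),\qquad\Psi=(\delta+n-1)L+(1-\delta+e)P .
\end{equation}
The function $\Psi(\cdot,\eps)$ is a quadratic polynomial with negative leading coefficient, and
\[
\Psi(0,\eps)=(n-1)(1-\eps)(m-1+\eps)>0 .
\]
So there is $\delta_0>0$ such that $\Psi(\delta,\eps)$ has the sign of $\delta_0-\delta$ for all $\delta>0$.

\medskip
\noindent\textbf{Step 2. The crossings.}
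At a point where $e=\eps$, put $z=q/\delta$. Then $\rho=\eps z$ and $b=(\eps-\delta)z$. Solving \eqref{o2} for $z$ gives
\[
b=\beta(\delta):=(\eps-\delta)\left(\frac{\delta+n-1}{\delta\,[(\eps-\delta)^2+(n-1)\delta+(m-1)\eps]}\right)^{1/2}.
\]
The function $\beta$ is continuous on $(0,\infty)$ and has the sign of $\eps-\delta$. For $\delta\ne\eps$,
\[
\beta^{-2}=1+\frac{\eps P(\delta,\eps)}{(\delta+n-1)(\eps-\delta)^2},\qquad
\frac{\rd\beta^{-2}}{\rd\delta}=\eps\,\frac{2c\delta^2+(n-1)[(c-3\eps)\delta+\eps(m-1+\eps)]}{(\delta+n-1)^2(\eps-\delta)^3}.
\]
The last numerator is positive, so $\beta$ is strictly decreasing. Let $b_0=\beta(\delta_0)$. By \eqref{o3}, at every $b\ne1$ with $e(b)=\eps$,
\begin{equation}\label{sign}
e'(b)\ \text{ has the sign of }\ Q(b):=(1-b)(b-b_0).
\end{equation}
In particular, $e$ is not identically $\eps$ on any interval.

Suppose $e(b_1)>\eps>e(b_2)$ for some $b_1<b_2$. By \eqref{lim}, we may let $s_1$ be the last point before $b_1$ at which $e=\eps$, and $s_2,s_3$ the first such points after $b_1,b_2$ respectively. Then $s_1<s_2<s_3$. By \eqref{sign} and $Q(1)=0$,
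\[
Q(s_1)\ge0,\qquad Q(s_2)\le0,\qquad Q(s_3)\ge0 .
\]
This is impossible, because $Q$ is strictly concave. Hence there is $b_*$ with $e\le\eps$ on $(-1,b_*]$ and $e\ge\eps$ on $[b_*,\infty)$.

\medskip
\noindent\textbf{Step 3. Conclusion.}
The function $h=\kappa M_n(b)^{-1/n}$ is a decreasing bijection from $(-1,\infty)$ onto $(0,\infty)$, and $h'=-h/\rho$. Regard $q$ and $a=bh$ as functions of $h$. Then
\[
\mathbb E(a+hT)_+^n=\tau_n,\qquad\frac{\rd a}{\rd h}=-q,\qquad\frac{\rd\log q}{\rd\log h}=e .
\]
By Step 2, $qh^{1-p}$ is first strictly increasing and then strictly decreasing in $h$. Consider
\[
\Delta(h)=a(h)-\kappa(1-h^p),\qquad\Delta'(h)=h^{p-1}\big(\kappa p-qh^{1-p}\big).
\]
As $h\downarrow0$ we have $b\to\infty$ and $a\to\kappa$, so $\Delta(0^+)=0$. At $h=1$ we have $b=0$ and $q=\tau_n/\tau_{n-1}=\kappa p$, by the definition of $p$. So $\Delta(1)=\Delta'(1)=0$.

By Rolle's theorem, $\Delta'$ also vanishes at some $h_0\in(0,1)$. The shape of $qh^{1-p}$ then forces $\Delta'>0$ on $(0,h_0)\cup(1,\infty)$ and $\Delta'<0$ on $(h_0,1)$. Thus $\Delta>0$ for all $h>0$ with $h\ne1$. The lemma follows, since $\mathbb E(a+hT)_+^n$ is increasing in $a$, strictly so where it is positive.
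\end{proof}

\subsection{Submanifolds with conormal in a polar cone}
Let $II$ be the vector-valued second fundamental form of $\Sigma$ and $\mathbf H=\frac1n\operatorname{tr}II$, so that $|H|=|\mathbf H|$.

\begin{proposition}\label{propABP}
Let $m\ge1$, and let $C\subset\R^{n+m}$ be a closed convex cone with nonempty interior. Let $\Sigma^n$ be a smooth compact immersed submanifold of $\R^{n+m}$ with $\ip\mu\xi\le0$ on $\partial\Sigma$ for all $\xi\in C$. Then for $p\ge p_{n,m}$,
\begin{equation}\label{cone}
|\Sigma|\Big(\frac1{|\Sigma|}\int_\Sigma|H|^p\,\rd A\Big)^{n/p}\ge\AVR(C)\,|\Sp^n| .
\end{equation}
If equality holds, then $\Sigma$ is connected and lies in a round $n$-sphere.
\end{proposition}

\begin{proof}
If $m=1$, view $\Sigma$ in $\R^{n+2}$ and replace $C$ by $C\times\R$. So we may assume $m\ge2$. The left side of \eqref{cone} is nondecreasing in $p$, so we may take $p=p_{n,m}<n$. Since $t\mapsto t^{1-p/n}$ is strictly subadditive, we may also assume that $\Sigma$ is connected.

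For $\xi\in\inter C$ we have $\ip\mu\xi<0$ on $\partial\Sigma$. If $\partial\Sigma\ne\emptyset$, then $n\int_\Sigma\ip{\mathbf H}\xi=\int_{\partial\Sigma}\ip\mu\xi<0$. A closed submanifold is never minimal. In either case $H\not\equiv0$, and after a dilation $\int_\Sigma|H|^p\rd A=|\Sigma|$. We must show that $|\Sigma|\ge\AVR(C)|\Sp^n|$.

With $\kappa$ as in Lemma \ref{key}, the function $w=\kappa(1-|H|^p)$ is Lipschitz and has mean zero. Hence there is $u\in C^2(\Sigma)$ with
\[
\Delta_\Sigma u=nw\ \text{ in }\Sigma,\qquad\partial_\mu u=0\ \text{ on }\partial\Sigma .
\]
On the normal bundle define $\Theta(x,y)=\nabla u(x)+y$. Its Jacobian is $|\det S|$, where $S=\nabla^2u-\ip{II}y$; see \cite{Bre}. Also $\frac1n\operatorname{tr}S=w-\ip{\mathbf H}y$.

Fix $\xi\in\inter C$. The function $u-\ip\xi\cdot$ has positive conormal derivative on $\partial\Sigma$, so it attains its minimum at an interior point $x$. There $\xi=\Theta(x,y)$ for a normal vector $y$, and $S\ge0$. For $0<s<1$, the area formula and the AM--GM inequality therefore give
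\[
\AVR(C)\,|\B^{n+m}|\,(1-s^{n+m})\le\int_\Sigma\int_{\{s^2<|\nabla u|^2+|y|^2<1\}}\big(w-\ip{\mathbf H}y\big)_+^n\,\rd y\,\rd A .
\]
The mean of the integrand over a sphere $|y|=r\le1$ is $\mathbb E(w+r|H|T)_+^n$. This is an even convex function of $r$, so it is at most $\mathbb E(w+|H|T)_+^n$. Since $m\ge2$, the inner domain of integration has volume at most $\frac m2|\B^m|(1-s^2)$. Divide by $1-s$, let $s\uparrow1$, and apply Lemma \ref{key}:
\begin{equation}\label{last}
\AVR(C)\,|\Sp^{n+m-1}|\le|\Sp^{m-1}|\int_\Sigma\mathbb E(w+|H|T)_+^n\,\rd A\le|\Sp^{m-1}|\,\tau_n|\Sigma|=\frac{|\Sp^{n+m-1}|}{|\Sp^n|}\,|\Sigma| .
\end{equation}
This proves \eqref{cone}.

Suppose equality holds. By \eqref{last} and Lemma \ref{key}, $|H|$ takes only the values $0$ and $1$. As $\Sigma$ is connected and $H\not\equiv0$, we get $|H|\equiv1$, and $u$ is constant. So the map $(x,y)\mapsto y$, restricted to the unit normals with $\ip{II}y\le0$, covers $\Sp^{n+m-1}\cap\inter C$. Hence
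\[
\AVR(C)|\Sp^{n+m-1}|\le\int_\Sigma\int_{\{|y|=1,\ \ip{II}y\le0\}}|\det\ip{II}y|\le\int_\Sigma\int_{\{|y|=1\}}\ip{-\mathbf H}y_+^n=|\Sp^{m-1}|\,\tau_n|\Sigma| ,
\]
and both inequalities are equalities. Therefore $\ip{II}y$ is a multiple of the metric for a.e.\ $(x,y)$ with $\ip{\mathbf H}y<0$. By continuity and linearity in $y$, $\Sigma$ is totally umbilical. Since $|H|\equiv1$, it lies in a unit $n$-sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume $|D_\theta|>0$. As $\theta\le\pi/2$, the cone $C$ over $D_\theta$ is closed and convex, and $\AVR(C)=|D_\theta|/|\Sp^{n+m-1}|$. Let $v\in D_\theta$, and let $\mu,\bar N$ be as in the statement. Since $\bar N\in\N$,
\[
\dist(v,\mu)\ge\dist(v,\bar N)-\dist(\bar N,\mu)\ge(\pi-\theta)-\Big(\frac\pi2-\theta\Big)=\frac\pi2 .
\]
Thus $\ip\mu v\le0$, and Proposition \ref{propABP} gives \eqref{main3} and the statement on equality. For $\theta=\pi/2$ we have $C=K_\infty$, which gives \eqref{main4}.

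If $C_0\subset\R^{n+1}$ is a circular cone with nonempty interior, then $\Sigma=\Sp^n\cap C_0$ in $K=C_0\times\R^{m-1}$ gives equality in \eqref{main4}. For $m=1$ and $\theta<\pi/2$, apply \eqref{model} to a circular cone with half-angle $\alpha>\frac\pi2-\theta$. The result is a spherical cap with contact angle $\theta$, which gives equality in \eqref{main3}.
\end{proof}

\begin{remark}\label{remex}
Let $K\subset\R^{n+1}$ be the circular cone with axis $E_{n+1}$ and half-angle $\alpha\in(0,\pi/2)$, and let
\[
\Omega=\{x\in\inter K:\ |x|<1,\ x_{n+1}>\tfrac12\cos\alpha\}.
\]
Then $\Sigma$ consists of a free boundary spherical cap and a flat disk, and $\ip\nu{\bar N}=\sin\alpha>0$ along the boundary of the disk. So $\Sigma$ satisfies the assumptions of Theorem \ref{thmA}. The disk adds area and no curvature, so \eqref{main4} fails for every $p<n$. The same example attains equality in \eqref{main1} for $\theta=\pi/2$. This shows that the description of equality in Theorem \ref{thm1} needs connectedness.
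\end{remark}

\end{document}
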